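# A short proof that non-oblivious local search for $k$-median has ratio at most $31/11+\varepsilon$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen-Addad, Gupta, Hu, Oh and Saulpic proved that local optima of a potential based on the two nearest facilities are $(2.836+\varepsilon)$-pseudo-approximations for $k$-median. We give a short, self-contained proof for the same potential and the same algorithm. It adds three inequalities with weights $5,1,4$ and checks five cases by linear arithmetic. It also lowers the ratio to $31/11+\varepsilon$, where $31/11<2.819$, and reduces the swap size and the number of extra facilities from doubly exponential in $1/\varepsilon$ to $O(\varepsilon^{-3})$.

## 1. Introduction

Clients and candidate facilities lie in a finite metric space with distance $d$. For a set $X$ of facilities, let $d_1(c,X)\le d_2(c,X)$ be the distances from client $c$ to its two nearest facilities in $X$. Define

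$$\operatorname{cost}(X)=\sum_c d_1(c,X),\qquad \Phi(X)=\sum_c\Big(d_1(c,X)+\tfrac15\min\{d_2(c,X),\,3d_1(c,X)\}\Big).$$

A set $F$ is a *$p$-local optimum* if $\Phi$ cannot be decreased by exchanging at most $p$ facilities of $F$ for equally many facilities outside $F$.

**Theorem.** For every $\varepsilon\in(0,1)$ there are integers $p,r=O(\varepsilon^{-3})$ with the following property. If $F$ is a $p$-local optimum with $k$ facilities and $F^*$ is any solution with at most $k-r$ facilities, then

$$\operatorname{cost}(F)\le\Big(\frac{31}{11}+\varepsilon\Big)\operatorname{cost}(F^*).$$

The conclusion then holds for all larger $p$ and $r$ as well. In particular, the ratio $2.836$ holds with absolute constants $p$ and $r$.

### Previous results

Local search on the cost itself has ratio $3+2/p$, and this is tight (Arya et al. [2]). Gupta and Tangwongsan [7] simplified that analysis.

Cohen-Addad, Gupta, Hu, Oh and Saulpic [6] introduced $\Phi$. Their main result, Theorem 1.1, is the statement above with ratio $2.836+\varepsilon$ and with $p,r$ doubly exponential in $1/\varepsilon$. They also report the value $2.7786$ from a linear-programming experiment, which they describe as preliminary and not formally verified. We do not reach that value. We know of no other proof of their theorem, and of no better proved bound for $\Phi$.

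Other algorithms now achieve better ratios for $k$-median: $2+\varepsilon$ [5, 4], $1.95$ [3], and $1+2/e+\varepsilon$ in a recent preprint [8]. These results do not bound the local optima of $\Phi$, and we do not use them.

### What is new

The proof in [6] links each facility of $F^*$ at random to one of its two nearest facilities in $F$. The probabilities depend on the ratio of the two distances. That proof treats eight classes of clients, splits two of them into six subtypes each, and splits most cases again by the distance ratio. It also needs lemmas comparing the probabilities that paths survive random edge deletion.

Our proof differs in two ways.

1. **Three deterministic graphs with constant weights replace the random links.** The analysis of a client (Section 3) involves no probabilities, no error terms and no nonlinear optimization.
2. **One lemma turns each graph into legal swaps** (Section 4). A single greedy cutting step replaces the degree reduction, the two kinds of surrogate facilities and the random edge deletion of [6].

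We keep several ideas from [6]: client-by-client accounting, combining the stars of [7] with trees, links to second-nearest facilities, and random balancing with a crude bound for rare failures. The distinction between our Cases 4 and 5 is a simplified form of their subtypes. Tree-shaped swaps appear earlier in [1]. No result from these papers is assumed.

## 2. The three schemes

Let $K\ge2$ be an integer, and put $p=12K^3$ and $r=90K^3$. Let

$$L=F\setminus F^*,\qquad O=F^*\setminus F,$$

so that $|L|\ge|O|+r$. We may assume $O\ne\emptyset$, since otherwise $\operatorname{cost}(F)\le\operatorname{cost}(F^*)$. All ties are broken in an arbitrary fixed way.

For $o\in O$, let $\eta_1(o)$ and $\eta_2(o)$ be its nearest and second-nearest facilities in $F$. For $f\in F$, let $\pi(f)$ be its nearest facility in $O$.

For a client $c$, let $f_1,f_2$ be its two nearest facilities in $F$, and let $o$ be its nearest facility in $F^*$. Write

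$$a=d(c,f_1),\qquad b=d(c,f_2),\qquad x=d(c,o).$$

When the set $X$ is open, we say that $c$ *pays* $5d_1(c,X)+\min\{d_2(c,X),3d_1(c,X)\}$. The payments sum to $5\Phi(X)$. Opening more facilities never increases a payment.

**Schemes.** A *scheme* is a digraph on $L\cup O$ built from a map $\tau:O\to F$ that satisfies $d(o,\tau(o))\le4\,d(o,F)$ for all $o\in O$.

- The *star scheme* of $\tau$ has an arc $o\to\tau(o)$ whenever $\tau(o)\in L$.
- The *tree scheme* of $\tau$ has these arcs, and also an arc $f\to\pi(f)$ for each $f\in L$.

We use three schemes. **Scheme 0** is the star scheme of $\eta_1$. **Scheme 1** is the tree scheme of $\eta_1$. **Scheme 2** is the tree scheme of

$$\tau_2(o)=\begin{cases}\eta_2(o)&\text{if } d(o,\eta_2(o))\le4\,d(o,\eta_1(o))\text{ and }\pi(\eta_2(o))\ne o,\\ \eta_1(o)&\text{otherwise.}\end{cases}$$

**Moves.** A *move* starts from $F$, closes a subset of $L$ and opens a subset of $O$. The two subsets may have different sizes. Facilities in $F\cap F^*$ are never closed.

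Given a collection of moves, the moves *relevant* to $c$ are those that close $f_1$ or $f_2$. If $o\in O$ and none of these opens $o$, we also declare relevant one move that does open $o$. Let $\Delta(c)$ be the sum, over the relevant moves, of the change in the payment of $c$.

Ideally, each component of a scheme would be one move. Components can be large and unbalanced, but the following lemma retains everything we need.

**Lemma 1.** Every scheme has a collection of moves with these properties.

- **(A)** Each facility of $L$ is closed by at most one move. Each facility of $O$ is opened by at least one move.
- **(B)** Suppose a move closes $f$, and there is a directed path of at most three arcs from $v$ to $f$. If $v\in O$, the move opens $v$. If $v\in L$, no other move closes $v$. In particular, a move that closes $\tau(o)$ opens $o$.
- **(C)** In a tree scheme, a move that closes $f$ opens $\pi(f)$.
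- **(D)** In a star scheme, each move closes at most one facility, and a move that opens $o$ can close only $\tau(o)$.
- **(E)** For an absolute constant $\gamma$,
$$\sum_c\Delta(c)\ge-\frac{\gamma}{K}\big(\operatorname{cost}(F)+\operatorname{cost}(F^*)\big).$$

Write $\Delta_i$ for $\Delta(c)$ in scheme $i$.

**Lemma 2.** Properties (A)–(D) imply that every client satisfies

$$W:=5\Delta_0+\Delta_1+4\Delta_2\le124x-44a.$$

**Proof of the Theorem.** Sum Lemma 2 over the clients and apply (E) to each scheme. This gives

$$(44-10\gamma/K)\operatorname{cost}(F)\le(124+10\gamma/K)\operatorname{cost}(F^*).$$

Since $124/44=31/11$, a suitable $K=O(1/\varepsilon)$ proves the theorem. ∎

## 3. Proof of Lemma 2

Fix a client $c$. Its current payment is $\varphi=5a+\min(b,3a)$, so $6a\le\varphi\le8a$. Put

$$\langle s,t\rangle=\min(5s+t,\;s+5t)=s+t+4\min(s,t).$$

If a facility within distance $s$ of $c$ is open, then $c$ pays at most $8s$. If two distinct facilities within distances $s$ and $t$ are open, then $c$ pays at most $\langle s,t\rangle$.

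A move closing $f_1$ or $f_2$ need not exist. Whenever we add a bound for a move that may be absent, that bound is nonnegative, so the sum remains valid.

Suppose first that $o\in F$. Then $a\le x$, and $o$ is never closed. A move closing $f_1$ changes the payment by at most $8x-\varphi$. A different move closing $f_2$ changes it by at most $8a-\varphi$. Hence each $\Delta_i\le8x-4a$, and $W\le80x-40a\le124x-44a$.

From now on $o\in O$. Put

$$m=\min(a,x),\qquad \psi=\min(a+x+4m,\;8m),\qquad o'=\pi(f_1).$$

When $o$ and $f_1$ are both open, $c$ pays at most $\psi$. Also, $d(f_1,o')\le d(f_1,o)\le a+x$, so $d(c,o')\le2a+x$.

### Three general bounds

Call $c$ *covered* in a scheme if no move closes $f_1$ without opening $o$.

**Covered clients.** The relevant moves consist of one that opens $o$ and at most one other, which closes $f_2$ but not $f_1$. Therefore

$$\Delta\le8x+8a-2\varphi.\tag{1}$$

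In a tree scheme, the second move opens $\pi(f_2)$, which is within $b+d(f_2,o)$ of $c$. So this move raises the payment by at most $d(f_2,o)$, and

$$\Delta\le8x-\varphi+d(f_2,o).\tag{2}$$

**Uncovered clients in a tree scheme.** Let $e=d(c,\tau(o))$. We claim that

$$\Delta\le\psi+\langle e,\,2a+x\rangle-2\varphi.\tag{3}$$

The move closing $f_1$ does not open $o$. By (B) and (C), both $\tau(o)$ and $o'$ are open after it, so $c$ pays at most $\langle e,2a+x\rangle$. In particular $\tau(o)\ne f_1$, so $e\ge b$. After the relevant move that opens $o$, the client pays at most $\psi$. This proves (3) if there is no third relevant move.

A third relevant move closes $f_2$ and leaves $f_1$ and $\tau(o)$ open, so it raises the payment by at most $e-b$. But then the move closing $f_1$ leaves $f_2$ open. Its bound improves to $\langle b,2a+x\rangle\le\langle e,2a+x\rangle-(e-b)$, and (3) holds again.

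### Case 1: $f_1=\eta_1(o)$ or $f_1\in F^*$

The client is covered in schemes 0 and 1, so (1) bounds $\Delta_0$ and $\Delta_1$. For scheme 2 we claim

$$\Delta_2+2\varphi\le19x+2a+5\min(b,3a)=19x-23a+5\varphi.$$

Both $f_1$ and $f_2$ are within $x+b$ of $o$, so $e\le x+d(o,\eta_2(o))\le2x+b$. Also $e\le x+4\,d(o,F)\le5x+4a$. These give the following bounds on $\Delta_2+2\varphi$. Each implies the claim, because $b\ge a$.

| | covered | uncovered, by (3) with $\psi\le 8x$ |
|---|---|---|
| $b\le3a$ | $9x+5a+2b$, by (2) | $8x+5(2x+b)+(2a+x)$ |
| $b>3a$ | $8x+8a$, by (1) | $8x+(5x+4a)+5(2a+x)$ |

Hence

$$W\le6(8x+8a-2\varphi)+4(19x-23a+3\varphi)=124x-44a.$$

### Facts for the remaining cases

Now $f_1\in L$ and $f_1\ne\eta_1(o)$. Both $\eta_1(o)$ and $\eta_2(o)$ are then within $d(o,f_1)\le a+x$ of $o$, and hence within $2x+a$ of $c$. It follows that

$$b\le2x+a,\qquad b-\varphi=\max(b-3a,0)-5a\le2x-2m-5a.\tag{4}$$

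It also follows that $e\le 2x+a$ in both tree schemes. Since $\langle2x+a,2a+x\rangle=7a+7x+4m$, bounds (1) and (3) give, whether or not $c$ is covered,

$$\Delta_1,\ \Delta_2\le8(a+x+m)-2\varphi.\tag{5}$$

In scheme 0, a move opening $o$ leaves $f_1$ open by (D). So exactly one relevant move opens $o$, and it contributes at most $\psi-\varphi$.

Call $u\in O$ *reversed* if $\eta_1(u)=f_2$ and $\eta_2(u)=f_1$. We use the following observation twice.

> $(*)$ If $u$ is not reversed and $\eta_1(u)\ne f_1$, then some $g\in F\setminus\{f_1,f_2\}$ satisfies $d(u,g)\le d(u,f_1)$.

Indeed, one of $\eta_1(u)$ and $\eta_2(u)$ is such a facility.

### Case 2: $o$ is not reversed

By $(*)$, a third facility $g\in F$ lies within $2x+a$ of $c$. In scheme 0, the move closing $f_1$ leaves $f_2$ and $g$ open, and contributes at most $5b+2x+a-\varphi$. The move closing $f_2$ leaves $f_1$ and $g$ open, and contributes at most $2x+a-b$. Thus

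$$\Delta_0\le\psi+4b+(4x+2a)-2\varphi.$$

Using (5), then (4) and $\psi\le a+x+4m$, we get

$$W\le5\psi+20(b-\varphi)+5(4x+2a)+40(a+x+m)\le105x-45a+20m.$$

This suffices, because $20m\le19x+a$.

### Case 3: $o$ is reversed and $d(o,f_1)>4\,d(o,f_2)$

Whenever $o$ is reversed, a move of scheme 0 that closes $f_2$ opens $o$. The move closing $f_1$ leaves $f_2$ open. Therefore

$$\Delta_0\le\psi+8b-2\varphi.\tag{6}$$

In the present case, $4b\le4x+4\,d(o,f_2)\le5x+a$. So the calculation of Case 2 applies with $5x+a$ in place of $4x+2a$, and gives $W\le110x-50a+20m$. This suffices, because $20m\le14x+6a$.

### Case 4: $o$ is reversed, $d(o,f_1)\le4\,d(o,f_2)$, and $o'$ is not reversed

By the definition of $\tau_2$,

$$\tau_2(o)=f_1\quad\text{or}\quad o'=o.\tag{7}$$

So $c$ is covered in scheme 2, by (B) or (C) respectively. As $d(f_2,o)\le d(f_1,o)\le a+x$, bound (2) gives $\Delta_2\le9x+a-\varphi$.

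In scheme 0, after the move closing $f_1$, both $f_2$ and another facility within $3a+2x$ of $c$ are open. If $\eta_1(o')=f_1$, that facility is $o'$, by (B). Otherwise it is the facility given by $(*)$ for $u=o'$. So (6) can be replaced by

$$\Delta_0\le\psi+5b+3a+2x-2\varphi.$$

Using (5) for $\Delta_1$, then (4) and $\psi\le8m$, we get

$$W\le5\psi+9b+16(b-\varphi)+54x+27a+8m\le104x-44a+16m.$$

This suffices, because $m\le x$.

### Case 5: $o$ is reversed, $d(o,f_1)\le4\,d(o,f_2)$, and $o'$ is reversed

Again (7) holds, and $c$ is covered in scheme 2. Since $\pi(\eta_2(o'))=\pi(f_1)=o'$, we have $\tau_2(o')=f_2$.

Suppose a move of scheme 2 closes $f_2$. The scheme then contains the path $f_1\to o'\to f_2$, and either $o=o'$ or $o\to f_1$ is an arc. By (B), this move opens $o$, and no other move closes $f_1$.

So, whether or not some move closes $f_2$, there is exactly one relevant move, and it opens $o$. Hence $\Delta_2\le8x-\varphi$.

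Apply (6) and (5), then (4) and $5\psi\le4(a+x+4m)+8m$:

$$W\le5\psi+24b+16(b-\varphi)+40x+8a+8m\le124x-44a.$$

The five cases are exhaustive, so Lemma 2 is proved. ∎

## 4. Proof of Lemma 1

We cut the scheme into small parts, which define the moves. To prove (E), we then combine the moves into swaps to which local optimality applies.

### Step 1: Counting

Call $f\in L$ and $o\in O$ a *couple* if $\pi(f)=o$ and $\tau(o)=f$. Couples are disjoint. Let $N$ be the number of uncoupled vertices of $L$. Then $O$ has at most $N-r$ uncoupled vertices. In particular, $N\ge r=90K^3$.

All out-degrees are at most one. Each couple lies within one (weak) component, and a component contains at most one couple. Indeed, in a tree scheme a couple is the unique cycle of its component, and in a star scheme a component has at most one vertex of $L$.

Call a component *trivial* if it consists of just a couple. In any other component, at least a third of the vertices are uncoupled. So the nontrivial components have at most $6N$ vertices in total.

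### Step 2: Cutting

Each component with at most $K$ vertices is one part.

In a larger component, ignore one arc of the cycle, if there is a cycle. This leaves a tree directed towards its root. While the tree has more than $K$ vertices, choose a deepest vertex $v$ with at least $K$ proper descendants. The subtree of each child of $v$ has at most $K$ vertices, so some of these subtrees together have at least $K$ and fewer than $2K$ vertices. Remove their union and make it a part. The vertices left at the end form one more part.

All arcs leaving a part have the same head, which we call its *exit*. For a removed part, the exit is $v$. For the last part, it can only be the head of the ignored arc. There are at most $6N/K$ removed parts and at most $6N/K$ large components. So at most $12N/K$ parts have an exit.

*Freeze* every $f\in L$ that can be reached from an exit along zero, one or two arcs. Arcs alternate between $L$ and $O$, so each exit freezes at most two facilities.

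Each part $B$ defines one move. It closes the unfrozen facilities of $B\cap L$. It opens $B\cap O$, and also the exit of $B$ if that exit lies in $O$.

Properties (A), (C) and (D) are immediate. For (B), consider a path of at most three arcs to an unfrozen $f$. If one of its arcs joined different parts, the head of that arc would be an exit and would freeze $f$. So the whole path lies in the part containing $f$, which proves (B).

The *excess* of a move is the number of facilities it opens minus the number it closes. Each move opens at most $2K$ facilities and closes at most $2K$. Moves of trivial components have excess zero. The total excess is at most

$$|O|-|L|+3\cdot12N/K\le36N/K.$$

### Step 3: Balancing

The move of each trivial component is a swap by itself.

Let $n=\lceil N/K^2\rceil$, so that $K\le n\le2N/K^2$. Add empty moves to the remaining moves until there are exactly $6K^2n$. Sort them by excess, and split the sorted list into batches of $n$ consecutive moves. Deal each batch to $n$ groups, one move per group, using independent uniformly random permutations. Two given moves land in the same group with probability at most $1/n\le 1/K$.

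The total excesses of two groups differ by at most the sum, over the batches, of the largest minus the smallest excess in the batch. Because the list is sorted, this sum is at most $4K$. The average total excess of a group is at most $36K$, so every group has total excess at most $40K$.

We cancel this excess by closing extra facilities. Consider the graph on the uncoupled vertices of $L$ that joins $f$ to $\tau(\pi(f))$ whenever both are such vertices. It has no loops and at most one cycle per component, so it is 3-colourable. A largest colour class $Z$ satisfies

$$|Z|\ge N/3,\qquad \tau(\pi(f))\notin Z\quad\text{for all }f\in Z.$$

The swap of a group performs all its moves together, which opens at most $12K^3$ facilities and closes at most $12K^3$. It then closes $40K$ further facilities, called *padding*, chosen uniformly among the members of $Z$ that are still open. There are at least $N/3-12K^3\ge N/5\ge40K$ of these. So the expected number of swaps that use a given facility as padding is at most

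$$n\cdot\frac{40K}{N/5}\le\frac{400}{K}.$$

Each swap opens at most $p$ facilities and closes at least as many as it opens. Closing additional facilities never lowers $\Phi$. By local optimality, **none of these swaps decreases $\Phi$.**

### Step 4: A crude bound

We show that after any of these swaps, each client pays at most $200(a+x)$. If $o\in F$, then $o$ stays open and this is clear. So let $o\in O$, and put $D=d(o,F)\le a+x$.

By (B), for every $u\in O$, either $u$ or $\tau(u)$ is open unless $\tau(u)$ is padding. Apply this to $u=o$. If $g=\tau(o)$ is padding, then $\tau(\pi(g))\notin Z$, so apply it to $u=\pi(g)$ instead. Thus one of

$$o,\quad g,\quad \pi(g),\quad \tau(\pi(g))$$

is open. Consecutive distances in this list are at most $4D$, $4D$ and $16D$. So $c$ has an open facility within $x+24D\le25(a+x)$, and pays at most $200(a+x)$.

### Step 5: Comparing swaps with moves

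Fix a client $c$, and let $T(c)$ be the sum, over all the swaps, of the change in its payment. By Step 3, $\sum_cT(c)\ge0$ for every outcome. A swap that closes neither $f_1$ nor $f_2$ contributes at most zero to $T(c)$.

Let $R$ consist of $f_1$, $f_2$ and, for each relevant move, the two open facilities nearest to $c$ after that move. Let $J$ consist of the relevant moves and all moves that close a member of $R$. There are at most three relevant moves, so $|R|\le8$ and $|J|\le11$.

Let $Y$ be the number of times that members of $R$ are used as padding. Call $c$ *lucky* if $Y=0$ and no two moves of $J$ lie in the same swap. By Step 3,

$$\mathbb E\,Y=O(1/K),\qquad \Pr[c\text{ is unlucky}]=O(1/K).$$

If $c$ is lucky, the relevant moves lie in different swaps. After each of these swaps, the two facilities recorded in $R$ for its relevant move are open, so $c$ pays no more than after that move alone. No other swap closes $f_1$ or $f_2$. Hence $T(c)\le\Delta(c)$.

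If $c$ is unlucky, at most $2+Y$ swaps close $f_1$ or $f_2$. So $T(c)\le200(2+Y)(a+x)$ by Step 4. Also $\Delta(c)\ge-24a$, because the current payment is at most $8a$.

In both cases,

$$T(c)\le\Delta(c)+\big(424\cdot\mathbf 1[c\text{ is unlucky}]+200Y\big)(a+x).$$

Take expectations and sum over the clients:

$$0\le\sum_c\Delta(c)+O(1/K)\big(\operatorname{cost}(F)+\operatorname{cost}(F^*)\big).$$

This is (E). It completes the proof of Lemma 1, and hence of the Theorem. ∎
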